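\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\DeclareMathOperator{\ent}{Ent}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\rk}{rk}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathcal E}
\newcommand{\DD}{\mathcal D}
\newcommand{\JJ}{\mathcal J}
\newcommand{\NN}{\mathcal N}
\newcommand{\ind}{\mathbf 1}
\newcommand{\sd}{\mathsf d}
\newcommand{\sD}{\mathsf D}
\newcommand{\st}{\mathsf t}
\newcommand{\hr}{\hat\rho}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\allowdisplaybreaks

\begin{document}

\title{Logarithmic Sobolev Inequality for Zero--Range Dynamics:\\
the order of the constant for general rates and graphs}
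\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to constant factors, the logarithmic Sobolev constant of the symmetric zero-range process on any finite weighted graph and with any number of particles. The result covers all nondecreasing rates with the doubling property and their bounded perturbations, including constant, sublinear and superlinear rates. The answer is an explicit expression in the fugacity function and the effective resistances of the graph.
\end{abstract}

\section{Introduction}

Let $\La$ be a set of $n$ sites with symmetric conductances $q_{xy}$, and let $c:\N\to[0,\infty)$ vanish only at $0$. In the zero-range process, a site $x$ holding $\eta_x$ particles sends one of them to $y$ at rate $q_{xy}c(\eta_x)$. The number $N$ of particles is conserved, and the dynamics is reversible for the probability $\nu$ proportional to $\prod_x1/c(\eta_x)!$, where $c(k)!=c(1)\cdots c(k)$. We study the smallest constant $s$ such that
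\begin{equation}\label{ls}
\ent_\nu(f)\le s\,\EE(\sqrt f,\sqrt f)\qquad\text{for all }f\ge0,
\end{equation}
where $\EE$ is the Dirichlet form of the process.

Most of what is known concerns rates of linear growth. Dai Pra and Posta \cite{DP1} assumed that $c$ is Lipschitz (their condition (LG)) and that $c(l)-c(k)$ is bounded below by a positive constant for $l\ge k+k_0$ (their condition (M)). They proved that in a box of side $L$ the constant $s$ is bounded uniformly in $N$. In \cite{DP2} they obtained $s\le CL^2$, matching the spectral gap estimate of \cite{LSV}. For site-dependent rates see \cite{J}, and for the weaker modified inequality on the complete graph see \cite{CP,HS2}. On general graphs, and for rates with increments in a compact subset of $(0,\infty)$, Salez, Tikhomirov and Youssef \cite{STY} bound $s$ by the relaxation time of one particle times $C\log(nN)$.

For other rates, sharp results concern the spectral gap. Constant rates were treated by Morris \cite{Mo}, and on general graphs by Hermon and Salez \cite{HS1}; the rates $k^\gamma$, $0<\gamma<1$, were treated by Nagahata \cite{Na}. For these models we know of no sharp form of \eqref{ls}, except for constant rates in dimension one, where the process is an exclusion process in other variables. Related results for continuous spins are in \cite{BW,BM}.

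Our aim is to find the order of $s$ in all these cases. We prove that
\[
s\asymp\max_{1\le j\le n/2}F(j)R(j).
\]
Here $R(j)$ is the largest effective resistance between $j$ sites and half of the graph. The factor $F(j)$ does not depend on the conductances. Up to a logarithm, it is the largest number of particles that $j$ sites can gain or lose per unit difference of fugacity. The formula contains the theorems of \cite{DP1,DP2}. It also shows that $s$ need not be diffusive when the spectral gap is. In a box at fixed density, constant rates give $s\asymp L^2\log L$ in dimension two, and in dimension $d\ge3$ the rates $k^\gamma$ give $s\asymp L^2$ exactly when $\gamma>1-2/d$.

The proof uses no induction on the volume. We hide one binary digit of $\eta_x$ at a positive fraction of the sites. These digits absorb the conservation law, and the entropy of the remaining variables can then be tensorized under the grand canonical measure. Configurations with too few such digits are handled by a Lyapunov estimate. The results are stated in Section~2. Section~3 reduces the main theorem to several propositions, which are proved in the later sections.

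\section{Notations and main result}

We write $\mu[f]=\int f\,d\mu$, $\mu[f;E]=\mu[f\ind_E]$ and $\ent_\mu(f)=\mu[f\log f]-\mu[f]\log\mu[f]$. Let $n=|\La|\ge2$, and let $q_{xy}=q_{yx}\ge0$ define a connected graph. For $\eta\in\N^\La$ and $A\subset\La$ put $\bar\eta_A=\sum_{x\in A}\eta_x$. The measure $\nu$ lives on $\Omega_N=\{\eta:\bar\eta_\La=N\}$, where $N\ge1$, and $\rho=N/n$ is the density. Let $\delta^x$ be the configuration with a single particle at $x$. Put $\partial_{xy}g(\eta)=g(\eta-\delta^x+\delta^y)-g(\eta)$ and
\[
\EE(g,g)=\frac12\sum_{x,y}q_{xy}\,\nu\big[c(\eta_x)(\partial_{xy}g)^2\big].
\]
We make two assumptions on the rates.

\begin{condition}[D]
There is $a_1$ such that $c(l)\le a_1c(k)$ whenever $1\le k\le l\le2k$.
\end{condition}

\begin{condition}[WM]
There are $a_2$ and a nondecreasing rate function $\bar c$ such that $a_2^{-1}\le c(k)!/\bar c(k)!\le a_2$ for all $k$.
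\end{condition}

Every nondecreasing rate satisfies (WM). Conditions (LG) and (M) together imply (D) and (WM); see Section~\ref{s:ex}. The constants $C$, and those implicit in $\lesssim$ and $\asymp$, depend only on $a_1,a_2$ unless stated otherwise. The two conditions give $c\asymp\bar c$ and
\begin{equation}\label{poly}
c(k)\lesssim c(l)\lesssim(l/k)^Cc(k),\qquad1\le k\le l.
\end{equation}

For $r\ge0$ let $p_r(k)=\alpha(r)^k/(Z(\alpha(r))\,c(k)!)$ be the probability on $\N$ with mean $r$. The fugacity $\alpha(r)$ exists for all $r$, since by (WM) the series $Z$ diverges at its radius of convergence. Let $\sigma^2(r)$ be the variance of $p_r$, so that $\alpha'=\alpha/\sigma^2$, and let $\mu_r=p_r^{\otimes\La}$.

For $u\in\R^\La$ let $\DD(u)=\frac12\sum_{x,y}q_{xy}(u_x-u_y)^2$. For integers $1\le j\le n/2$ define
\begin{align*}
R(j)&=\max\Big\{\frac1{\DD(v)}:\ v\in[0,1]^\La,\ |\{v=1\}|\ge j,\ |\{v=0\}|\ge\frac n2\Big\},\\
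F(j)&=\sup\ \frac{j\,|r-\rho|}{|\alpha(r)-\alpha(r')|}\,\log\Big(e+\frac{|\alpha(r)-\alpha(r')|}{\alpha(\rho)}\Big),
\end{align*}
where the supremum is over $r,r'\ge0$ with $r\ne r'$ and $jr+(n-j)r'=N$. Set
\[
\Theta=\max_{1\le j\le n/2}F(j)R(j).
\]
Finally, let $s_*\le s$ be the best constant in \eqref{ls} for product functions $f(\eta)=\prod_xu_x^{\eta_x}$, $u\in(0,\infty)^\La$.

\begin{theorem}\label{main}
Assume (D) and (WM). There is $C$, depending only on $a_1$ and $a_2$, such that for every finite connected weighted graph and every $N\ge1$,
\[
C^{-1}\Theta\le s_*\le s\le C\,\Theta .
\]
\end{theorem}

\begin{corollary}\label{cor}
Let $\gamma\ge0$, $c(k)=k^\gamma$ for $k\ge1$, and $N\ge n$. With constants depending only on $\gamma$,
\[
s\asymp\begin{cases}
N\rho\,\max_{x,y}R_{\rm eff}(x,y)&\text{if }\gamma=0,\\
N^{1-\gamma}\max_{j\le n/2}\,j^\gamma\log(n/j)R(j)&\text{if }0<\gamma\le1,\\
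\rho^{1-\gamma}/\lambda_1&\text{if }\gamma>1,
\end{cases}
\]
where $R_{\rm eff}$ is the effective resistance and $\lambda_1$ is the spectral gap of the walk with rates $q_{xy}$. In the box $\{1,\dots,L\}^d$ with unit nearest-neighbour conductances, and with constants depending also on $d$,
\[
s\asymp\begin{cases}
\rho^2L^2,\quad\rho^2L^2\log L,\quad\rho^2L^d&\text{if $\gamma=0$ and $d=1$, $d=2$, $d\ge3$ respectively},\\
\rho^{1-\gamma}L^{d(1-\gamma)}\log L&\text{if }0<\gamma\le1-2/d,\\
\rho^{1-\gamma}L^2&\text{if }\gamma>(1-2/d)_+.
\end{cases}
\]
\end{corollary}

One may ask whether the formula holds for every nondecreasing rate. It does not: for superlinear rates, (D) is necessary as well as sufficient.

\begin{proposition}\label{nec}
Suppose that $c(k)/k^{1+\eps}$ is nondecreasing for some $\eps>0$, and that $s/\Theta$ is bounded over all complete graphs and all $N$. Then (D) holds.
\end{proposition}

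We do not determine $s$ when (D) fails, nor for site-dependent rates.

\section{Outline of the proof}

Multiplying $c$ by a constant changes $s$, $s_*$ and $\Theta$ by the same factor. Until Section~\ref{s:ex} we therefore assume $\alpha(\rho)=1$. Write $p=p_\rho$, $\mu=\mu_\rho$, $\sigma=\sigma(\rho)$ and $\ell(t)=t^{-1}\log(e+t)$. Then $c(k)=p(k-1)/p(k)$, the function $\ell$ is decreasing, and
\[
F(j)=\sup j|r-\rho|\,\ell(|\alpha(r)-\alpha(r')|).
\]
The letter $\xi$ denotes a configuration with one particle removed, $\xi\in\Omega_{N-1}$, and $g_x=g(\xi+\delta^x)$. The quantity
\[
W(\xi)=c(\xi_x+1)\,\nu(\xi+\delta^x)=\mu(\xi)/\mu[\bar\eta_\La=N]
\]
does not depend on $x$. As observed in \cite{HS1}, this gives
\begin{equation}\label{hs}
\EE(g,g)=\sum_\xi W(\xi)\,\DD\big((g_x)_{x\in\La}\big).
\end{equation}

\subsection{Step 1: from resistances to weights}

Call $a\in[0,\infty)^\La$ \emph{admissible} if $\sum_{x\in A}a_x\le F(|A|)$ whenever $1\le|A|\le n/2$. The graph enters the upper bound only through the next lemma, which is Maz'ya's truncation argument \cite{Ma}.

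\begin{lemma}\label{mazya}
If the row sums and the column sums of a matrix $\kappa\ge0$ are admissible, then $\sum_{x,y}\kappa_{xy}(u_x-u_y)^2\lesssim\Theta\,\DD(u)$ for all $u$. This applies to $\kappa_{xy}=a_x/n$ when $a$ is admissible.
\end{lemma}

\begin{proof}
Let $u_*$ be a median of $u$, let $v=(u-u_*)_\pm$, and put $A_i=\{v\ge2^i\}$ and $v_i=(v-2^{i-1})_+\wedge2^{i-1}$, $i\in\mathbb Z$. If $A_i\ne\emptyset$ then $4^{i-1}\le R(|A_i|)\DD(v_i)$. So, for admissible $a$,
\[
\sum_xa_xv_x^2\le\sum_{i:A_i\ne\emptyset}4^{i+1}F(|A_i|)\le16\,\Theta\sum_i\DD(v_i)\le16\,\Theta\,\DD(u).
\]
Now use $(u_x-u_y)^2\le2(u_x-u_*)^2+2(u_y-u_*)^2$. The column sums of $a_x/n$ form the average of the permutations of $a$, which is admissible.
\end{proof}

\subsection{Step 2: reduction to two inequalities, and small densities}

Put $\NN(g)=\Theta\,\EE(g,g)+\nu[g^2]$. We shall prove, for $g\ge0$,
\begin{gather}
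\ent_\nu(g^2)\lesssim\NN(g),\label{def}\\
\nu[g^2]\lesssim\Theta\,\EE(g,g)\quad\text{if }\nu[g=0]\ge1/2.\label{half}
\end{gather}
Applying \eqref{half} to the positive and negative parts of a function minus its median gives $\var_\nu(g)\lesssim\Theta\,\EE(g,g)$. Rothaus' lemma \cite[Lemma 5.1.4]{BGL} states that, for any probability and any $t\in\R$,
\begin{equation}\label{roth}
\ent(g^2)\le\ent((g-t)^2)+2\|g-t\|_2^2 .
\end{equation}
Taking $t=\nu[g]$, we see that \eqref{def} and \eqref{half} imply $s\lesssim\Theta$.

\begin{proposition}\label{plow}
There is $\rho_0>0$, depending only on $a_1,a_2$, such that \eqref{def} and \eqref{half} hold for $\rho\le\rho_0$.
\end{proposition}

In Steps 3--5 we assume $\rho\ge\rho_0$.

\subsection{Step 3: atypical configurations}

Let $\hr=\lceil\rho\rceil$. Lemma~\ref{one} provides an integer $m\ge2$, $m\asymp\sigma$, such that $p\asymp1/m$ on the integer interval $J=(\hr-m,\hr+m]$. Define
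\[
\lambda(k)=\cos^2\Big(\frac{\pi(k-\hr)}{2m}\Big)\ind_J(k),\qquad\sd(k)=m+|k-\hr|,\qquad\sD(\eta)=\sum_x\sd(\eta_x),
\]
\[
\chi(\eta)=\Big(\frac{m\sum_x\lambda(\eta_x)}{\eps_0\,\sD(\eta)}-1\Big)_+\wedge1 .
\]
The constant $\eps_0>0$, which depends only on $a_1,a_2$, is fixed in Section~\ref{s:atyp}. Since $\sD\ge nm$ and $\lambda\le1$,
\begin{equation}\label{typ}
\sum_x\lambda(\eta_x)\ge\eps_0n\quad\text{and}\quad\sD(\eta)\le nm/\eps_0\qquad\text{on }\{\chi>0\}.
\end{equation}

\begin{proposition}\label{patyp}
For $g\ge0$ we have $n\,\nu[(1-\chi)^2g^2]+\ent_\nu((1-\chi)^2g^2)\lesssim\NN(g)$.
\end{proposition}

\subsection{Step 4: typical configurations}

We first control the fluctuations of additive functionals. They will measure how far the hidden digits are from equilibrium.

\begin{proposition}\label{pfl}
Let $|\phi|\le1$, $p[\phi]=0$ and $X=\sum_x\phi(\eta_x)$. Then $\nu[g^2X^2]\lesssim n\,\NN(g)$ for $g\ge0$.
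\end{proposition}

\begin{proposition}\label{ptyp}
For $g\ge0$ we have $\ent_\nu(\chi^2g^2)\lesssim\NN(g)$.
\end{proposition}

Let $\nu[g^2]=1$. For $G=\chi g$ and for $G=(1-\chi)g$ we have $\nu[G^2\log_+G^2]\le\ent_\nu(G^2)+1$. At each point one of these two functions is at least $g/2$. Hence
\begin{equation}\label{ui}
\nu[g^2\log_+g^2]\lesssim\NN(g),
\end{equation}
which proves \eqref{def}.

\subsection{Step 5: a weak Poincar\'e inequality}

\begin{proposition}\label{pweak}
For every $\eps>0$ there is $C_\eps$, depending only on $\eps,a_1,a_2$, such that $\var_\nu(g)\le\eps+C_\eps\Theta\,\EE(g,g)$ whenever $0\le g\le1$.
\end{proposition}

We deduce \eqref{half} by a standard argument (see \cite{RW}). Let $\nu[g=0]\ge1/2$, $\nu[g^2]=1$ and $\Theta\,\EE(g,g)\le1$. By \eqref{ui}, $\nu[(g\wedge K)^2]\ge1/2$ for a constant $K$. By Cauchy--Schwarz, $\var_\nu(g\wedge K)\ge1/4$. Proposition~\ref{pweak}, applied to $(g\wedge K)/K$ with $\eps=1/(8K^2)$, gives $\Theta\,\EE(g,g)\gtrsim1$, as required.

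\subsection{Step 6: the lower bound}

The next statement completes the proof of Theorem~\ref{main}.

\begin{proposition}\label{plb}
We have $s_*\gtrsim\Theta$.
\end{proposition}

\section{Estimates on the grand canonical measure}

\subsection{One site, and a local limit theorem}

Let $\st_r(k)=\min\{\sum_{i\le k}p_r(i),\sum_{i\ge k}p_r(i)\}$. Let $\bar p_r$ be the probability proportional to $\alpha(r)^k/\bar c(k)!$. It is log-concave, and $\bar p_r\asymp p_r$.

\begin{lemma}\label{one}
\begin{enumerate}
\item $\alpha(r)\asymp(r\wedge1)\,c(\lceil r\rceil)$. In particular $\alpha(2r)\lesssim\alpha(r)$.
\item If $r\le1$ then $p_r(0)\asymp1$, $p_r(1)\asymp\sigma^2(r)\asymp r$, and $p_r(k)\lesssim re^{-k/C}$ for $k\ge1$.
\item Let $r\ge r_0>0$, with constants depending also on $r_0$. Then $1\lesssim\sigma(r)\lesssim r$ and
\[
\st_r(k)\lesssim\sigma(r)p_r(k)\lesssim e^{-|k-r|/C\sigma(r)}.
\]
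For a constant $\delta>0$, both sets $\{k:\pm(k-r)\ge\delta\sigma(r)\}$ have probability at least $\delta$. There is an integer $m\ge2$ with $m\asymp\sigma(r)\asymp r-\lceil r\rceil+m/2$ such that $p_r\asymp1/m$ on $(\lceil r\rceil-m,\lceil r\rceil+m]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k_*$ be a mode of $\bar p_r$ and $1/w=\bar p_r(k_*)$. Since the total mass is one, $\bar p_r\le1/(ew)$ at distance $\lceil ew\rceil$ from $k_*$. By log-concavity, $p_r(k)\lesssim w^{-1}e^{-|k-k_*|/Cw}$. It follows that $|r-k_*|\lesssim w\asymp\sigma(r)\vee1\lesssim r+1$.

If $r\le1$, then $\bar p_r(k+1)\le e^{-1/C}\bar p_r(k)$ beyond a bounded index, and $p_r(k)\le r$ for $k\ge1$. This gives $p_r(k)\lesssim re^{-k/C}$. For every $r$, the Paley--Zygmund inequality now gives $p_r[k\ge r/2]\gtrsim r\wedge1$. Part 1 follows from these bounds, \eqref{poly} and the identity $\alpha(r)=p_r[c]$. For $r\le1$ it yields $p_r(k+1)\lesssim rp_r(k)$ and $p_r(1)\asymp rp_r(0)$. Thus $p_r(0)\gtrsim p_r(k_*)\gtrsim1$, and $\sigma^2(r)\ge p_r(0)p_r(1)$ completes part 2.

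Let $r\ge r_0$. By part 1,
\begin{equation}\label{step}
p_r(k+1)\gtrsim p_r(k)\qquad\text{for }k\lesssim r.
\end{equation}
So $\sigma^2(r)\ge p_r(k_*)p_r(k_*+1)\gtrsim w^{-2}$, and therefore $\sigma(r)\asymp w$. By log-concavity, the ratio of the tail of $\bar p_r$ at $k$ to $\bar p_r(k)$ decreases as $k$ moves away from $k_*$, so it is at most $w$. This proves the displayed bounds. They imply $p_r[(k-r)_+]=p_r[(r-k)_+]\gtrsim\sigma(r)$ by H\"older's inequality, and Paley--Zygmund gives $\delta$. Take $m=\lceil r\rceil-\lfloor r-\delta\sigma(r)\rfloor+1$. Then $m\ge2(\lceil r\rceil-r)+\delta\sigma(r)$. We have $\st_r\ge\delta$ on $[\lfloor r-\delta\sigma(r)\rfloor,\lceil r+\delta\sigma(r)\rceil]$, and the stated interval has at most four more points, all on the right. They are covered by \eqref{step}.
\end{proof}

\begin{lemma}\label{llt}
Let $|A|=j\ge1$ and $r>0$. Then $\mu_r[\bar\eta_A=k]\lesssim1/(\sigma(r)\sqrt j)$ for all $k$. If $jr$ is an integer, the reverse bound holds for $k=jr$ and $k=jr-1$.
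\end{lemma}

\begin{proof}
By Lemma~\ref{one}, the characteristic function $\varphi$ of $p_r$ satisfies
\[
|\varphi(t)|\le1-C^{-1}\min(1,\sigma^2(r)t^2)\ \text{ on }[-\pi,\pi],\qquad\int_{-\pi}^\pi|\varphi|^2\lesssim1/\sigma(r).
\]
For the first bound, use the points $0,1$ if $r\le1$, and the interval of part 3 otherwise. Also $p_r[|k-r|^3]/(\sigma^3(r)\sqrt j)\lesssim(j\wedge jr)^{-1/2}$. The usual Fourier inversion therefore gives the local central limit theorem, uniformly as $j\wedge jr\to\infty$.

It remains to treat bounded $j\wedge jr$, where the upper bound is immediate. If $r\le1$, the lower bound follows by counting configurations with entries in $\{0,1\}$, since $p_r(0)\ge e^{-Cr}$. If $r>1$, then $j$ is bounded. Write $k$ as a sum of $j$ terms from $\{\lceil r\rceil-1,\lceil r\rceil\}$. Perturb the first $j-1$ terms by at most $(m-2)/j$ and compensate with the last. This gives at least $m^{j-1}/C$ configurations, each of probability of order $m^{-j}$.
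\end{proof}

We record two consequences. First,
\begin{equation}\label{marg}
\text{if $|A|\le n/2$, the law of $\eta_A$ under $\nu$ is at most $C$ times its law under $\mu$.}
\end{equation}
Second, under the canonical measure with $k\ge1$ particles on a set $B$, and with $r=k/|B|$, the mean of $c(\eta_y)$, $y\in B$, equals
\begin{equation}\label{fug}
\alpha(r)\,\mu_r[\bar\eta_B=k-1]/\mu_r[\bar\eta_B=k]\asymp\alpha(r).
\end{equation}
We shall also use $I(r)=\int_\rho^r\log\alpha(t)\,dt$. This is the Cram\'er transform of $p$. It is also the relative entropy of $p_r$ with respect to $p$, and no law of mean $r$ has a smaller one.

\subsection{Tails and weights}

In this subsection $\rho\ge\rho_0$. Let $\st=\st_\rho$, $\bar p=\bar p_\rho$, $m'=\lceil m/2\rceil$ and $J'=[\hr-m',\hr+m']$. Note that $\lambda\ge1/4$ on $J'$. Define
\begin{gather*}
\theta(k)=\frac1m+|\bar c(k)-1|,\qquad V(k)=\log\frac1{mp(k)},\\
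h(k)=\log\frac1{\st(k)}+\sd(k)\log(1+\theta(k)).
\end{gather*}
In particular $h\gtrsim\sd/m\ge1$.

\begin{lemma}\label{tail}
\begin{enumerate}
\item On $J'$ we have $\theta\asymp1/m$ and $h\asymp1$. For $k\le\hr+m$ we have $\theta(k)\lesssim1$. If $k$ lies between $\hr$ and $i$ then $\theta(k)\lesssim\theta(i)$. Moreover $V\le C\sd\log(1+\theta)$.
\item For $k>\hr$,
\begin{gather}
\sum_{i\ge k}p(i)\sd(i)\lesssim p(k-1)\frac{\sd(k)}{\theta(k)},\label{t1}\\
p(k)\sd(k)\lesssim\sum_{i\ge k}p(i)h(i)\lesssim p(k-1)\,\sd(k)\frac{\log(1+\theta(k))}{\theta(k)}.\label{t2}
\end{gather}
For $k\le\hr$ the same holds with sums over $i\le k$ and with $p(k)$ in place of $p(k-1)$.
\item There is a constant $\eps>0$ such that, if $\pm(k-\hr)\ge-m'$, then $\rho\pm\eps\sd(k)\ge0$ and $|\alpha(\rho\pm\eps\sd(k))-1|\lesssim\theta(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By Lemma~\ref{one}, $\bar c(\hr)\asymp1$ and $\bar c(k)\lesssim1$ for $k\le\hr+m$. This gives $\theta\asymp1/m$ on $J'$ if $m$ is bounded. For large $m$, use that $\bar c(k)=\bar p(k-1)/\bar p(k)$, that $\bar p$ is log-concave and of order $1/m$ on $J$, and that $J'$ is at distance of order $m$ from the ends of $J$. Monotonicity of $\bar c$ then gives the comparison of $\theta(k)$ with $\theta(i)$. It also gives the bound on $V(k)$ when $k\ge\hr$ or $\bar c(k)\ge1/2$. In the remaining case $\theta(k)\ge1/2$, and by \eqref{poly}
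\[
V(k)\le C+\sum_{i=k+1}^{\hr}\log\frac1{\bar c(i)}\le C+C\sum_{i=k+1}^{\hr}\log\frac{e\hr}i\lesssim\sd(k).
\]

2. Log-concavity and Lemma~\ref{one} give
\begin{equation}\label{dec}
p(k\pm i)\lesssim p(k)e^{-i/Cm}\qquad\text{for }i\ge0,\ \pm(k-\hr)\ge0.
\end{equation}
Let $k>\hr$. Since $\bar p(i)\theta(i)=\bar p(i)/m+|\bar p(i-1)-\bar p(i)|$ and $\bar p$ is unimodal, $\sum_{i\ge k}p(i)\theta(i)\lesssim p(k-1)$. Summing this bound over all starting points $k'\ge k$ and using \eqref{dec}, we get
\[
\sum_{i\ge k}p(i)\theta(i)\sd(i)\lesssim p(k-1)\sd(k).
\]
By part 1 this proves \eqref{t1}, and the upper bound in \eqref{t2} for the second term of $h$. For the first term, let $T=\sum_{i\ge k}p(i)\lesssim p(k-1)/\theta(k)$. Then
\[
\sum_{i\ge k}p(i)\log\frac1{\st(i)}\lesssim T\log\frac eT\lesssim\frac{p(k-1)}{\theta(k)}\big(1+V(k-1)_++\log(m\theta(k))\big),
\]
and $\log(m\theta)\le m\log(1+\theta)$. For the lower bound, sum over $i\ge k$ the inequality
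\[
\bar p(i)-\bar p(i+1)\le C\bar p(i)(\theta(i)\wedge1)+C\bar p(i+1)(\theta(i+1)\wedge1).
\]
It is trivial if $\theta(i)\ge1$, and otherwise it holds because $\theta(i+1)\lesssim1$ by \eqref{poly}. For $k\le\hr$ the upper bounds are proved in the same way, with $\bar p(-1)=0$. The lower bound follows from $\theta\lesssim1$ and $\sum_{i\le k}\bar p(i)\theta(i)\ge\bar p(k)$.

3. By part 1 we may assume $\pm(k-\hr)\ge m'$, so that $|k-\rho|\asymp\sd(k)$. Let $r_i=\rho+i(k-\rho)/4$. By the bound on $V$, the integers between $r_2$ and $k$ have total probability at least $e^{-C\sd(k)\theta(k)}$. Chernoff's bound gives
\[
|r_2-r_1|\,|\log\alpha(r_1)|\le I(r_2)\lesssim\sd(k)\theta(k).
\]
This suffices if $\theta(k)\lesssim1$. If $k>\hr$ and $\theta(k)\ge1$, then $\alpha(r_1)\le\alpha(k)\lesssim\bar c(k)\lesssim\theta(k)$.
\end{proof}

\begin{lemma}\label{adm}
Let $k\ge\hr-m'$, $k'\le\hr+m'$ and $1\le j\le n/2$. Then
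\[
\sd(k)\sd(k')\,\ell(\theta(k)+\theta(k'))\lesssim F(j)\min\Big\{\frac{\sd(k')}j+\frac{\sd(k)}n,\ \frac{\sd(k)}j+\frac{\sd(k')}n\Big\}.
\]
\end{lemma}

\begin{proof}
In the definition of $F(j)$ take $j(r-\rho)=\frac\eps2\min\{j\sd(k),n\sd(k')\}$. By Lemma~\ref{tail}(3), $\alpha(r)-\alpha(r')\lesssim\theta(k)+\theta(k')$. Hence
\[
\min\{j\sd(k),n\sd(k')\}\,\ell(\theta(k)+\theta(k'))\lesssim F(j),
\]
which gives the first bound. For the second, take $j(\rho-r)=\frac\eps2\min\{j\sd(k'),n\sd(k)\}$.
\end{proof}

Let $k^\circ$ be the point of $\{k,k+1\}$ farther from $\hr$, and put
\[
a(k)=\sd(k^\circ)\,\ell(\theta(k^\circ))\lesssim m\,\sd(k).
\]
Lemma~\ref{adm}, with one or both points equal to $\hr$, gives
\begin{equation}\label{aadm}
a(k)\lesssim F(j)\Big(\frac1j+\frac{\sd(k)}{nm}\Big),\qquad jm^2\lesssim F(j).
\end{equation}

\begin{lemma}\label{onels}
For bounded $u:\N\to\R$,
\begin{align*}
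\ent_p(u^2)&\lesssim\sum_kp(k)a(k)(u(k+1)-u(k))^2,\\
\var_p(u)&\lesssim m^2\sum_kp(k)(u(k+1)-u(k))^2.
\end{align*}
\end{lemma}

\begin{proof}
For $k\ne\hr$, let $T_k$ be the probability of the half-line that starts at $k$ and does not contain $\hr$. By Miclo's criterion \cite{Mi}, the best constant in the first inequality is at most a universal multiple of
\[
\sup_{k\ne\hr}\,T_k\log(e/T_k)\sum_i\frac1{p(i)a(i)},
\]
where the sum is over the edges $\{i,i+1\}$ between $\hr$ and $k$. For such an edge put $T=T_{i^\circ}$, and let $T'$ be $T$ plus the probability of the inner endpoint. By \eqref{t1} and \eqref{step}, $T'/(T'-T)\lesssim1+1/\theta(i^\circ)$. By \eqref{t2}, $p(i)a(i)\gtrsim T\log(e/T)(1+1/\theta(i^\circ))$. Thus
\[
\frac1{p(i)a(i)}\lesssim\frac{1/T-1/T'}{\log(e/T)}\le\int_{1/T'}^{1/T}\frac{dt}{\log(et)}.
\]
Summing over the edges bounds the supremum by a constant. The second inequality follows from \eqref{dec}: write $u(k)-u(\hr)$ as a sum of increments and use Cauchy--Schwarz with weights $e^{|k-i|/2Cm}$.
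\end{proof}

\section{An inequality for uniform random subsets}

The next lemma refines the logarithmic Sobolev inequality of Lee and Yau \cite{LY} for the Bernoulli--Laplace model. Like theirs, the proof reveals the sites one at a time. The refinement is needed only at small densities.

\begin{lemma}\label{bl}
Let $1\le M\le\frac9{10}n_*$, and let $g\ge0$ be a function of the $M$-subsets of a set of $n_*$ points. For an $(M-1)$-subset $\xi$ and $x\notin\xi$, put $g_x=g(\xi\cup\{x\})$. Let $\rk(x)$ be the rank of $g_x$ in decreasing order, with ties broken arbitrarily. Under the uniform measure,
\[
\binom{n_*}M\ent(g^2)\lesssim\frac1{n_*}\sum_\xi\sum_{x,y\notin\xi}(g_x-g_y)^2\log\Big(e+\frac{n_*}{M+\rk(x)}\Big).
\]
\end{lemma}

\begin{proof}
Let $e_w(u,u')=u\log(u/\bar u)+wu'\log(u'/\bar u)$, where $\bar u=(u+wu')/(1+w)$. This function is convex and homogeneous in $(u,u')$. It is at most $u\log(u/u')-u+u'$, and at most $u\log(1+w)$ if $u\ge u'$. Hence
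\[
e_w(u,u')\lesssim(\sqrt u-\sqrt{u'})^2\log\big(e+\min\{w,u/u'\}\big).
\]
Order the points. Let $M_x$ be the number of points of $\xi$ after $x$, and let $S_x$ be the set of the other points after $x$. Given the trace of the random set before $x$, the odds against its containing $x$ are $w=|S_x|/(M_x+1)$. A uniform completion without $x$ is obtained from a uniform completion $\xi\cup\{x\}$ by moving $x$ to a uniform point of $S_x$. The chain rule for entropy and convexity give
\[
\binom{n_*}M\ent(g^2)\le\sum_\xi\sum_{x\notin\xi,\ S_x\ne\emptyset}e_w\Big(g_x^2,\frac1{|S_x|}\sum_{y\in S_x}g_y^2\Big).
\]
Fix $\xi,x$ and put $K=M+\rk(x)$. There are $K-2$ points that belong to $\xi$ or have rank smaller than $\rk(x)$. Let $Q$ be the number of them after $x$. In the term of index $(\xi,x)$ we have $\min\{w,u/u'\}\le2|S_x|/(Q+1)$. Since $\log(e+tt')\le\log(e+t)+t'$, this term is at most
\[
C\sum_{y\in S_x}(g_x-g_y)^2\Big[\frac{\log(e+n_*/K)}{|S_x|}+\frac{K}{n_*(Q+1)}\Big].
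\]
Now order the points by independent uniform labels. By symmetry, the mean of $\ind(y\in S_x)/|S_x|$ is at most $1/(n_*-M)$. Conditioning on the label of $x$, the mean of $\ind(y\in S_x)/(Q+1)$ is at most
\[
\int_0^1t\ \mathbb E\,\frac1{1+{\rm Bin}((K-3)_+,t)}\,dt\le\frac3K.\qedhere
\]
\end{proof}

\section{Small densities: proof of Proposition~\ref{plow}}

The constants in this section are uniform for all sufficiently small $\rho$. By Lemma~\ref{one}, $c(1)\asymp1/\rho$ and $c(k)\gtrsim1/\rho$ for $k\ge1$. Here we use the weights
\[
a(0)=\rho^2\log(1/\rho),\qquad a(k)=(k+1)\,\ell(c(k+1))\quad(k\ge1).
\]
They satisfy $\sum_xa(\eta_x)\lesssim N\rho\log(1/\rho)$ on $\Omega_N$. Taking $r=1\wedge N/j$, and then $r=(k+1)\wedge N/j$, in the definition of $F(j)$ gives
\begin{equation}\label{lowadm}
j\rho\log\Big(e+\frac n{N+j}\Big)\lesssim F(j),\qquad a(k)\lesssim F(j)\Big(\frac1j+\frac kN\Big).
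\end{equation}

Let $Y_x=*$ if $\eta_x\le1$, and $Y_x=\eta_x$ otherwise. Let $n_*$ be the number of starred sites, and put
\[
M=N-\sum_{x:Y_x\ne*}Y_x,\qquad b=\frac1{1+c(1)},\qquad\Gamma=1+\frac{(M-n_*b)^2}N.
\]
Given $Y$, the measure $\nu$ places $M$ particles on a uniform subset of the starred sites. Let $f=g^2$ with $\nu[f]=1$. Let $\Phi(Y)$ be the density of the law of $Y$ under $f\nu$ with respect to its law under $\mu$, and let $H=\ent_\mu(\Phi)$.

Under $\mu$, the variable $M-n_*b=\sum_x(\rho-\mu[\eta_x|Y_x])$ is a sum of independent centred variables, and it is $O(N)$ on $\{M\ge0\}$. Lemma~\ref{one}(2) and Bernstein's inequality give $\mu[e^{\Gamma/C};M\ge0]\le C$. By the entropy inequality,
\begin{equation}\label{lowG}
\nu[f\Gamma]\lesssim H+1.
\end{equation}

\paragraph{Step 1: the law of $Y$.}
For bounded $u\ge0$ on $\N$ we claim that
\begin{equation}\label{lowone}
\ent_p\big(p[u^2|Y_x]\big)\lesssim\sum_ip(i)a(i)(u(i+1)-u(i))^2.
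\end{equation}
By \eqref{roth}, the left side is at most $C\sum_{k\ge2}p(k)\log(1/p(k))(u(k)-t)^2$, for some $t$ between $u(0)$ and $u(1)$. Use $(u(k)-t)^2\le\sum_{i<k}2^{k-i}(u(i+1)-u(i))^2$. For fixed $i$, the sum over $k$ is dominated by its first term, and $\log(1/p(k))\lesssim k\log c(k)$. This proves \eqref{lowone}.

Let $Y_{-x}=(Y_{x'})_{x'\ne x}$, and let $\Phi_x(\eta_x,Y_{-x})$ be the density defined like $\Phi$ for the pair $(\eta_x,Y_{-x})$. Fix $k$ and $Y_{-x}$, and let $\sum'$ denote summation over the $\xi\in\Omega_{N-1}$, or the $\eta\in\Omega_N$, with these data. With $P=p(k)\mu(Y_{-x})$,
\[
P\,\Phi_x(k+1,Y_{-x})={\sum}'W(\xi)g_x^2,\qquad P\,\Phi_x(k,Y_{-x})={\sum}'\nu(\eta)f(\eta).
\]
Suppose that these $\eta$ have $M'$ particles on the $n'$ starred sites other than $x$. Let $\bar g(\xi)^2$ be the average of $g_y^2$ over the empty sites $y\ne x$ of $\xi$; there are at least $n/2$ of them. Double counting gives
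\[
{\sum}'W(\xi)\bar g(\xi)^2=t\,{\sum}'\nu(\eta)f(\eta),\qquad t=\frac{c(1)M'}{n'-M'+1},
\]
also when $M'=0$. Since $t-1=(M'-(n'+1)b)/(b(n'-M'+1))$, we have $(\sqrt t-1)^2\lesssim\Gamma/N$. By Minkowski's inequality,
\[
P\Big(\sqrt{\Phi_x(k+1,Y_{-x})}-\sqrt{\Phi_x(k,Y_{-x})}\Big)^2\lesssim{\sum}'\frac{W(\xi)}n\sum_y(g_x-g_y)^2+\frac1N{\sum}'\nu(\eta)f\Gamma.
\]
Tensorize $H$ over the independent variables $Y_x$ and apply \eqref{lowone}. By \eqref{lowadm}, $(a(\xi_x))_x$ is a bounded multiple of an admissible vector. Lemma~\ref{mazya}, \eqref{hs} and \eqref{lowG} give $H\lesssim\Theta\,\EE(g,g)+\rho\log(1/\rho)(H+1)$. For small $\rho$, therefore,
\begin{equation}\label{lowH}
H\lesssim\Theta\,\EE(g,g)+\rho\log(1/\rho).
\end{equation}

\paragraph{Step 2: the conditional entropy.}
By Lemma~\ref{bl}, $\nu[\ent_\nu(f|Y);M\ge N/2]$ is at most
\[
C\sum_\xi\frac{W(\xi)}n\sum_{x,y:\,\xi_x=\xi_y=0}(g_x-g_y)^2\,\rho\log\Big(e+\frac n{N+\rk(x)}\Big).
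\]
The sum of any $j$ of these logarithms is $O(j\log(e+n/(N+j)))$. So \eqref{lowadm} and Lemma~\ref{mazya} bound the expression by $C\Theta\,\EE(g,g)$.

On $E=\{M<N/2\}$ we use $\ent_\nu(f|Y)\le\nu[f|Y]\,N\log(e/\rho)$. Since $\sum_{k\ge2}p(k)\rho^{-k/2}\lesssim\rho$, Chernoff's bound gives $\mu[E]\le\rho^{N/4}e^{CN}\le\rho^{N/8}$. By the entropy inequality, $\frac N{16}\log(1/\rho)\,\nu[f;E]\le H+\rho^{N/16}$. Together with \eqref{lowH}, this yields
\begin{equation}\label{lowall}
H+\nu[\ent_\nu(f|Y)]\lesssim\Theta\,\EE(g,g)+\rho^{1/16}.
\end{equation}

\paragraph{Conclusion.}
The density of the law of $Y$ under $\nu$ with respect to its law under $\mu$ is
\[
w=\binom{n_*}Mb^M(1-b)^{n_*-M}\big/\mu[\bar\eta_\La=N].
\]
Stirling's formula and Lemma~\ref{llt} give $w\ge e^{-C\Gamma}$ on $\{M\ge0\}$. Since
\[
\ent_\nu(f)=\nu[\ent_\nu(f|Y)]+H+\nu[f\log(1/w)],
\]
inequality \eqref{def} follows from \eqref{lowG} and \eqref{lowall}. Next apply Pinsker's inequality to both terms in \eqref{lowall}, and to \eqref{lowH} with $f=1$. The total variation distance between $f\nu$ and $\nu$ is then at most $C(\Theta\,\EE(g,g)+\rho^{1/16})^{1/2}$. If $\nu[g=0]\ge1/2$, this distance is at least $1/2$. For small $\rho_0$ this proves \eqref{half}.\qed

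\section{Integration by parts: proofs of Propositions~\ref{patyp} and~\ref{pfl}}\label{s:atyp}

In this section and the next, $\rho\ge\rho_0$. Define
\[
\EE_{xy}(g)=\sum_\xi W(\xi)(g_x-g_y)^2,\qquad\JJ(g)=\sum_\xi W(\xi)\sup_a\frac1n\sum_{x,y}a_x(g_x-g_y)^2,
\]
where the supremum is over admissible vectors with $\sum_xa_x\le nm^2$. By \eqref{aadm}, such vectors include, up to constant factors, the constant vector $m^2$, and $(a(\xi_x))_x$ when $\sD(\xi)\lesssim nm$. By Lemma~\ref{mazya}, $\JJ(g)\lesssim\Theta\,\EE(g,g)$. Once $\eps_0$ is fixed, we also have
\begin{equation}\label{cut}
\JJ(\chi g)+\JJ((1-\chi)g)\lesssim\NN(g).
\end{equation}
Indeed $|\chi_x-\chi_y|\lesssim1/\sD(\xi)\le1/(nm)$, so the cutoff costs at most $Cn^{-2}\sum_\xi W(\xi)\sum_yg_y^2$. At least half of the sites have $\xi_x\le2\rho$, and there $c(\xi_x+1)\lesssim1$. Comparing each $g_y$ with the values at these sites gives $\sum_\xi W(\xi)\sum_yg_y^2\lesssim\JJ(g)+n\nu[g^2]$.

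For $\psi:\N\to\R$ let $\psi^*(k)=c(k)\psi(k-1)$, with $\psi^*(0)=0$. For $x\ne y$, the definition of $W$ gives
\begin{equation}\label{ibp}
\nu\Big[f\big(\psi^*(\eta_x)\beta(\eta_y)-\psi(\eta_x)\beta^*(\eta_y)\big)\Big]=\sum_\xi W(\xi)\psi(\xi_x)\beta(\xi_y)(f_x-f_y).
\end{equation}
If $p[\phi]=0$, the Stein equation $\psi^*-\psi=\phi$ is solved by
\[
\psi(k)=(\mathcal S\phi)(k):=\frac1{p(k)}\sum_{i>k}p(i)\phi(i)=-\frac1{p(k)}\sum_{i\le k}p(i)\phi(i).
\]

\begin{lemma}\label{lyap}
If $\eps_0$ is small enough, then $\nu[(1-\chi)^2g^2\sum_xh(\eta_x)]\lesssim\NN(g)$ for $g\ge0$.
\end{lemma}

\begin{proof}
Let
\[
\psi=\mathcal S\big(h\ind_{[\hr,\infty)}-K_+\ind_{[\hr-m',\hr)}\big),\qquad\beta=-\mathcal S\big(h\ind_{[0,\hr]}-K_-\ind_{(\hr,\hr+m']}\big),
\]
where $K_\pm\asymp1$ make the arguments centred. Both functions are nonnegative. Moreover $\psi^*(k)>0$ exactly for $k>\hr-m'$, and $\beta(k)>0$ exactly for $k<\hr+m'$. On these ranges, \eqref{t2} and a direct computation on $J'$ give
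\begin{equation}\label{flux}
\begin{gathered}
\psi^*(k)\gtrsim k-\hr+m',\qquad\psi(k-1)\lesssim\sd(k)\frac{\log(1+\theta(k))}{\theta(k)},\\
\hr+m'-k+h(k)\lesssim\beta(k)\lesssim\sd(k).
\end{gathered}
\end{equation}
Since $\sum_x(\eta_x-\rho)=0$ and $\rho-\hr+m'\gtrsim m$, it follows that
\begin{equation}\label{sums}
\sum_x\psi^*(\eta_x)\gtrsim\sD,\qquad\sum_x\beta(\eta_x)\asymp\sD,\qquad\sum_x\psi(\eta_x)\lesssim\sD.
\end{equation}

For $x\ne y$, put $H_{xy}=h(\eta_x)\beta(\eta_y)+\psi^*(\eta_x)h(\eta_y)$ if $\psi^*(\eta_x)\beta(\eta_y)>0$, and $H_{xy}=0$ otherwise. Put also
\[
E_{xy}=\ind_{J'}(\eta_x)\beta(\eta_y)+\psi(\eta_x)\ind_{J'}(\eta_y).
\]
The factor multiplying $f$ in \eqref{ibp} is $(\psi^*-\psi)(\eta_x)\beta(\eta_y)+\psi(\eta_x)(\beta-\beta^*)(\eta_y)$. We have $\psi^*\le\psi+h$, and $h\lesssim\beta$ where $\beta>0$. So this factor is at least $H_{xy}/C-CE_{xy}$.

Apply \eqref{ibp} to $f=G^2$, $G\ge0$. Use $G_x^2-G_y^2\le2G_x|G_x-G_y|$ and $W(\xi)\psi(\xi_x)=\nu(\eta)\psi^*(\eta_x)$, where $\eta=\xi+\delta^x$. Young's inequality gives
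\begin{equation}\label{pair}
\nu\big[G^2(H_{xy}-CE_{xy})\big]\le C\sum_\xi W(\xi)\kappa_{xy}(G_x-G_y)^2.
\end{equation}
Here, with $k=\xi_x+1$ and $k'=\xi_y$, we have $\kappa_{xy}=0$ unless $\psi^*(k)\beta(k')>0$, and in that case
\[
\kappa_{xy}=\frac{\psi(k-1)\beta(k')}{h(k)/\psi^*(k)+h(k')/\beta(k')}.
\]
By \eqref{flux} and $c(k)\lesssim1+\theta(k)$, the denominator is at least $((\theta(k)\wedge1)+\theta(k'))/C$. Therefore
\[
\kappa_{xy}\lesssim\sd(k)\sd(k')\,\ell(\theta(k)+\theta(k'))\lesssim m\,\sd(k)\sd(k').
\]
By Lemma~\ref{adm}, the row and column sums of $\kappa/\sD(\xi)$ are bounded multiples of admissible vectors.

By \eqref{sums} and Lemma~\ref{tail}(1),
\[
\sum_{x\ne y}(H_{xy}-CE_{xy})\ge\sD\Big(\frac1{C'}\sum_xh(\eta_x)-C'\sum_x\lambda(\eta_x)\Big).
\]
The restriction $x\ne y$ is harmless, because $\psi^*\beta=0$ outside $J'$. So far no constant depends on $\eps_0$. On $\{\chi<1\}$ we have $\sum_x\lambda(\eta_x)\le2\eps_0\sD/m\le C\eps_0\sum_xh(\eta_x)$. We fix $\eps_0$ so that the right side above is at least $\sD\sum_xh(\eta_x)/2C'$ on that set.

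Sum \eqref{pair} over $x\ne y$ with $G=\omega g$ and $\omega=(1-\chi)/\sqrt\sD$. We have
\[
(G_x-G_y)^2\lesssim\sD(\xi)^{-1}(g_x-g_y)^2+\sD(\xi)^{-3}g_y^2.
\]
The first term contributes at most $C\Theta\,\EE(g,g)$, by Lemma~\ref{mazya}. Where $\kappa_{xy}>0$ we have $W(\xi)\lesssim\nu(\xi+\delta^y)$. So the second contributes at most $C\nu[g^2m/\sD]\le C\nu[g^2]$.
\end{proof}

\begin{lemma}\label{rough}
For $G\ge0$ we have $\ent_\nu(G^2)\lesssim\nu[G^2\sum_xh(\eta_x)]+\JJ(G)$.
\end{lemma}

\begin{proof}
Assume that $\tilde\nu=G^2\nu$ is a probability, and fix a site $z$. Let $\mathcal L_x(\eta)$ be the set of configurations that agree with $\eta$ outside $\{x,z\}$. The Shannon entropy of $(\eta_x)_{x\ne z}$ is at least the sum of the conditional entropies of each coordinate given the others. Also $\mu[\bar\eta_\La=N]\lesssim1/m$. Hence
\begin{equation}\label{shan}
\ent_\nu(G^2)\le C+\tilde\nu\Big[\sum_xV(\eta_x)\Big]+\sum_{x\ne z}\tilde\nu\Big[\log\frac{m\,\tilde\nu(\eta)}{\tilde\nu(\mathcal L_x(\eta))}\Big].
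\end{equation}
Let $t=\st(\eta_x)\st(\eta_z)$ and $\eta^i=\eta+i(\delta^x-\delta^z)$ for $0\le i\le l:=\lfloor mt/C\rfloor$. The function $\st$ is $O(1/m)$-Lipschitz on $\mathbb Z$, and $\st/m\lesssim p\lesssim1/m$. Thus, for $C$ large, $\nu(\eta^i)\gtrsim t\nu(\eta)$ for $i\le l$ and $W(\eta^i-\delta^z)\gtrsim t\nu(\eta)$ for $i<l$. From
\[
G(\eta)^2\le\frac2{l+1}\sum_{i\le l}G(\eta^i)^2+2l\sum_{i<l}\big(G(\eta^{i+1})-G(\eta^i)\big)^2
\]
we obtain
\[
m\tilde\nu(\eta)\lesssim t^{-2}\,\tilde\nu(\mathcal L_x(\eta))+m^2\sum_{\xi\in\mathcal L_x(\eta)}W(\xi)(G_x-G_z)^2 .
\]
So the term of index $x$ in the last sum of \eqref{shan} is at most $C+2\tilde\nu[h(\eta_x)+h(\eta_z)]+m^2\EE_{xz}(G)$. Average over $z$ and use $V\le Ch$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{patyp}]
Apply Lemma~\ref{rough} to $(1-\chi)g$, and use Lemma~\ref{lyap}, \eqref{cut} and $h\gtrsim1$.
\end{proof}

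\begin{proof}[Proof of Proposition~\ref{pfl}]
Since $X^2\le n^2$, Proposition~\ref{patyp} deals with $(1-\chi)g$. It remains to treat $G=\chi g$. Let $\psi=\mathcal S\phi$ and $\tau=\mathcal S(k\mapsto k-\rho)$. By \eqref{dec} and \eqref{t1},
\[
|\psi|+|\psi^*|\lesssim m,\qquad0\le\tau\lesssim a,\qquad\tau+\tau^*\lesssim m\sd.
\]
Also $p(k)\tau(k)=\sum_{i'\le k<i}p(i)p(i')(i-i')$. Restricting this sum to $i,i'\in J$ gives $\tau\gtrsim m^2\lambda$.

The variable $X_{xy}=X-\phi(\eta_x)-\phi(\eta_y)$ does not change when a particle moves between $x$ and $y$. Apply \eqref{ibp} with $f=G^2X_{xy}$ and $\beta=\tau$, and sum:
\begin{multline*}
\nu\Big[G^2\sum_{x\ne y}X_{xy}\big(\phi(\eta_x)\tau(\eta_y)-\psi(\eta_x)(\eta_y-\rho)\big)\Big]\\
=\sum_\xi W(\xi)\sum_{x\ne y}\psi(\xi_x)\tau(\xi_y)X_{xy}(G_x^2-G_y^2).
\end{multline*}
On the left, replace $X_{xy}$ by $X$ and add the terms $x=y$. The error is $O(nm\sD)$. Since $\sum_y(\eta_y-\rho)=0$, the sum becomes $X^2\sum_y\tau(\eta_y)$. By \eqref{typ}, the left side is at least $nm^2\nu[G^2X^2]/C-Cn^2m^2\nu[G^2]$.

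By Cauchy--Schwarz, the right side is at most the geometric mean of
\begin{align*}
\sum_\xi W(\xi)\sum_{x\ne y}|\psi(\xi_x)|\tau(\xi_y)(G_x-G_y)^2&\lesssim nm\,\JJ(G),\\
\sum_\xi W(\xi)\sum_{x\ne y}|\psi(\xi_x)|\tau(\xi_y)X_{xy}^2(G_x+G_y)^2&\lesssim n^2m^3\,\nu[G^2(X^2+1)].
\end{align*}
Both bounds use \eqref{typ}. It follows that $\nu[G^2X^2]\lesssim n(\JJ(G)+\nu[G^2])$, and \eqref{cut} concludes the proof.
\end{proof}

\section{Hidden digits: proofs of Propositions~\ref{ptyp} and~\ref{pweak}}

\subsection{The construction}

We use a variant, at scale $m$, of the extraction of a Bernoulli part familiar from local limit theorems \cite{McD}. Let $J_0=(\hr-m,\hr]$, $J_1=J_0+m$ and $b=\min_Jp\asymp1/m$. Fix a site $z$, which will absorb the total number of particles modulo $m$.

Given $\eta$, mark each site $x\ne z$ with $\eta_x\in J$ independently, with probability $b/p(\eta_x)$. At a marked site write $\eta_x=k+m\iota$ with $k\in J_0$ and $\iota\in\{0,1\}$. We call $\iota$ the \emph{digit} and set $Y_x=(*,k)$. At the other sites $x\ne z$ set $Y_x=\eta_x$. We keep the letters $\mu,\nu$ for the joint laws with the marks. Under $\mu$ the $Y_x$ are independent, and given $Y$ the digits are independent and fair.

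For a value $y$ of $Y$, let $n_*$ be the number of marks. Let $|y|$ be the number of particles outside $z$ when all digits vanish. Define $i\in J_0$ and $M\in\mathbb Z$ by $N-|y|=i+m(M+1)$. The configurations of $\Omega_N$ that are compatible with $y$ and have $\eta_z\in J$ form two \emph{fibres} $\Sigma_0(y)$ and $\Sigma_1(y)$, possibly empty. On $\Sigma_\iota$ we have $\eta_z=i+m\iota$, and $M+1-\iota$ digits equal one. Given $y$, the measure $\nu$ is uniform on each fibre, and
\begin{equation}\label{fibre}
\nu[Y=y,\Sigma_\iota]=\mu[Y=y]\,w_\iota\cdot mp(i+m\iota),\qquad w_\iota:=\frac{\binom{n_*}{M+1-\iota}2^{-n_*}}{m\,\mu[\bar\eta_\La=N]}.
\end{equation}
The factor $mp(i+m\iota)$ is of order one. The same formula holds for $Y^x$, the variable obtained from $Y$ by replacing $Y_x$ with $\eta_x$. Put
\[
\Gamma(y)=1+\frac1n\Big(\frac{N-\hr-|y|}m-nmb\Big)^2+\frac1n(n_*-2nmb)^2 .
\]
The fraction $(N-\hr-|y|)/m$ lies in $(M,M+1]$. Adding a particle at an unmarked site changes $\sqrt\Gamma$ by at most $1/(m\sqrt n)$. Passing from $Y$ to $Y^x$ changes it by at most $2/\sqrt n$. Let $X_\iota=\sum_x\big(b\ind_{J_\iota}(\eta_x)/p(\eta_x)-mb\big)$. Since the marks are conditionally independent,
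\begin{equation}\label{gam}
\nu[\Gamma|\eta]\lesssim1+(X_0^2+X_1^2)/n\qquad\text{if }\eta_z\in J.
\end{equation}

Call $y$ \emph{regular} if $\Gamma(y)\le\eps_1n$. We choose the constant $\eps_1$ so small that $M$, $M+1$ and $n_*/2$ are then within ten per cent of $nmb\asymp n$. By Lemma~\ref{llt}, Stirling's formula and the identity $w_0/w_1=(n_*-M)/(M+1)$,
\begin{equation}\label{wreg}
e^{-C\Gamma}\le w_\iota\le C,\qquad w_0\asymp w_1,\qquad(\sqrt{w_0}-\sqrt{w_1})^2\lesssim w_1\Gamma/n
\end{equation}
for regular $y$. The bound $w_\iota\ge e^{-C\Gamma}$ also holds for nonempty fibres of irregular $y$, since then $w_\iota\gtrsim2^{-n}$.

Let $G\ge0$ be a function on $\Omega_N$. Write $\langle\cdot\rangle_\iota$ and $\ent_\iota$ for the mean and the entropy on $\Sigma_\iota$, both zero if $\Sigma_\iota$ is empty, and let $A_\iota=\langle G^2\rangle_\iota^{1/2}$. Define
\begin{align*}
\nabla_{xx'}G(\eta)&=\big(G(\eta-m\delta^x+m\delta^{x'})-G(\eta)\big)\,\ind(\eta_x\in J_1,\ \eta_{x'}\in J_0),\\
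\partial_xG(\eta)&=\partial_{zx}G(\eta)\,\ind(\eta_z\in J,\ \eta_z-1\in J),\\
\JJ_z&=m^2\sum_x\EE_{xz}(G)+\frac{m^2}n\sum_{x,x'}\EE_{xx'}(G).
\end{align*}
The average of $\JJ_z$ over $z$ is $O(\JJ(G))$. Moving the $m$ particles one at a time keeps both occupation numbers in $J$, so
\begin{equation}\label{move}
\nu[(\nabla_{xx'}G)^2]\lesssim m^2\EE_{xx'}(G).
\end{equation}
Lemma~\ref{bl}, \eqref{fibre} and \eqref{move} give
\begin{equation}\label{infibre}
\mu\Big[\sum_\iota w_\iota\ent_\iota(G^2);\ Y\text{ regular}\Big]\lesssim\JJ_z.
\end{equation}
Moving $m$ particles from $z$ to a uniformly chosen site with digit $0$ maps the uniform law on $\Sigma_1$ to the uniform law on $\Sigma_0$. By Minkowski's inequality,
\begin{equation}\label{carry}
(A_0-A_1)^2\lesssim\frac1n\sum_{x'}\langle(\nabla_{zx'}G)^2\rangle_1\qquad\text{for regular }y.
\end{equation}

We interpolate between the two fibres by means of the seminorms
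\[
\|v\|_i=\big(\lambda(i)v_0^2+\lambda(i+m)v_1^2\big)^{1/2},\qquad\hr-m\le i\le\hr.
\]
The coefficients are $\cos^2\vartheta$ and $\sin^2\vartheta$, with $\vartheta=\pi(i-\hr)/2m$. For $v_0,v_1\ge0$, the derivative in $\vartheta$ is at most $\sqrt2\,|v_0-v_1|$ in absolute value. Thus $|\|v\|_i-\|v\|_{i-1}|\lesssim|v_0-v_1|/m$. Put
\[
\Psi(y)=\|(\sqrt{w_0}A_0,\sqrt{w_1}A_1)\|_i,\qquad\Xi(y)=\|(A_0,A_1)\|_i.
\]
Let $x$ be unmarked in $y$, and let $y^+$ have one more particle at $x$. Moving a particle from $z$ to $x$ maps the fibres of $y$ onto those of $y^+$ and preserves their weights $w$. The only exceptions are an image with $\eta_z=\hr-m$ and a fibre of $y^+$ with $\eta_z=\hr+m$, and $\lambda$ vanishes at both values. So $\Psi(y^+)$ is obtained from $\Psi(y)$ by replacing $i$ with $i-1$ and $G$ with $G+\partial_xG$. Hence
\begin{equation}\label{grad}
(\Psi(y^+)-\Psi(y))^2\lesssim\sum_\iota w_\iota\langle(\partial_xG)^2\rangle_\iota+\frac1{m^2}(\sqrt{w_0}A_0-\sqrt{w_1}A_1)^2 .
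\end{equation}
The same holds for $\Xi$, with $w_0,w_1$ replaced by $1$.

\subsection{Proof of Proposition~\ref{ptyp}}

Let $G=\chi g$, normalized so that $\nu[G^2]=1$. Let $\mathcal R=\nu[G^2(1+(X_0^2+X_1^2)/n)]$. By Proposition~\ref{pfl}, $1\le\mathcal R\lesssim\NN(g)$. Consider the measure $\nu_z=\frac{\lambda(\eta_z)}{mp(\eta_z)}\nu\le C\nu$. By \eqref{typ},
\begin{equation}\label{avz}
\ent_\nu(G^2)\le\nu[G^2\log_+G^2]\le\frac Cn\sum_z\big(\nu_z[G^2\log G^2]+C\big).
\end{equation}
With $\lambda_\iota=\lambda(i+m\iota)$, formula \eqref{fibre} gives
\[
\nu_z[G^2\log G^2]=\mu\Big[\sum_\iota\lambda_\iota w_\iota\big(\ent_\iota(G^2)+A_\iota^2\log A_\iota^2\big)\Big].
\]
For the first term use \eqref{infibre}, together with $\ent_\iota(G^2)\le nA_\iota^2\lesssim\Gamma A_\iota^2$ for irregular $y$. For the second use $A_\iota^2\le\Psi^2/(\lambda_\iota w_\iota)$, $\lambda\log(1/\lambda)\le1$ and $\log(1/w_\iota)\le C\Gamma$. By \eqref{gam}, $\mu[\Gamma\sum_\iota w_\iota A_\iota^2]\lesssim\mathcal R$, and $\mu[\Psi^2]=\nu_z[G^2]\le C$. Therefore
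\begin{equation}\label{toPsi}
\nu_z[G^2\log G^2]\le\ent_\mu(\Psi^2(Y))+C(\JJ_z+\mathcal R).
\end{equation}

Regard $G^2\nu_z$ as a measure on $\N^{\La\setminus\{z\}}$. Then $\Psi^2(Y)$ and $\Psi^2(Y^x)$ are the conditional expectations of its density with respect to $\mu$, given $Y$ and $Y^x$ respectively. So $\Psi^2(Y)=\mu[\Psi^2(Y^x)|Y]$. Tensorization over the $Y_x$, Jensen's inequality and Lemma~\ref{onels} give
\[
\ent_\mu(\Psi^2(Y))\lesssim\sum_{x\ne z}\mu\Big[a(\eta_x)\big(\Psi((Y^x)^+)-\Psi(Y^x)\big)^2\Big].
\]
For every $y$ we have
\[
(\sqrt{w_0}A_0-\sqrt{w_1}A_1)^2\lesssim\frac1n\Big(w_1\sum_{x'}\langle(\nabla_{zx'}G)^2\rangle_1+\Gamma\sum_\iota w_\iota A_\iota^2\Big).
\]
This follows from \eqref{wreg} and \eqref{carry} if $y$ is regular, and is trivial otherwise. Insert it in \eqref{grad}, and use \eqref{fibre} for $Y^x$:
\begin{multline*}
\ent_\mu(\Psi^2(Y))\lesssim\sum_{x\ne z}\nu\big[a(\eta_x)(\partial_xG)^2\big]\\
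+\nu\bigg[\frac{\sum_xa(\eta_x)}{nm^2}\Big(\sum_{x'}(\nabla_{zx'}G)^2+\Gamma G^2\ind_J(\eta_z)\Big)\bigg].
\end{multline*}
By \eqref{typ}, $\sD\lesssim nm$ wherever one of these integrands is nonzero. Thus the second term is $O(\JJ_z+\mathcal R)$. Since $c(\eta_z)\asymp1$ where $\partial_xG\ne0$, the first term is at most $C\sum_\xi W(\xi)\sum_xa(\xi_x)(G_x-G_z)^2$, whose average over $z$ is $O(\JJ(G))$. Now \eqref{avz}, \eqref{toPsi} and \eqref{cut} complete the proof.\qed

\subsection{Proof of Proposition~\ref{pweak}}

Take $G=g$, so that $0\le\Xi\le1$. Fix $K\ge1$, and let $C_K$ denote constants that depend also on $K$.

\paragraph{Large volumes.}
Suppose $\eps_1n\ge9K^2$. Let $\zeta=(2-\sqrt\Gamma/K)_+\wedge1$ and $H=\zeta\,\Xi$. The Efron--Stein inequality and Lemma~\ref{onels} give
\[
\var_\mu(H(Y))\lesssim\sum_{x\ne z}\mu\Big[\big(H(Y)-H(Y^x)\big)^2+m^2\big(H((Y^x)^+)-H(Y^x)\big)^2\Big].
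\]
The increments of $\zeta$ contribute $O(K^{-2})$. Increments of $\Xi$ need only be counted between points where $\Gamma\le4K^2$, and there $w_\iota\ge1/C_K$. By \eqref{grad}, \eqref{carry} and \eqref{move}, those of the second kind contribute at most $C_K\JJ_z$.

For those of the first kind, let $x$ be marked in $y$, and let $y^0,y^1$ be the two possible values of $Y^x$. Then $\Sigma_\iota(y)$ is the disjoint union of $\Sigma_\iota(y^0)$ and $\Sigma_\iota(y^1)$, which have comparable sizes. So $A_\iota(y)$ lies between $A_\iota(y^0)$ and $A_\iota(y^1)$. Exchanging the digit $1$ at $x$ with a uniformly chosen digit $0$ gives
\[
(A_\iota(y^0)-A_\iota(y^1))^2\lesssim\frac1n\sum_{x'}\langle(\nabla_{xx'}g)^2\rangle_\iota .
\]
By \eqref{move} these increments also contribute at most $C_K\JJ_z$. Hence $\var_\mu(H(Y))\le CK^{-2}+C_K\JJ_z$.

On $\{\Gamma\le K^2\}$ we have $H=\Xi$, $w_\iota\le C$ and $|A_\iota-\Xi|\le|A_0-A_1|$. Moreover $\langle(g-A_\iota)^2\rangle_\iota\le\ent_\iota(g^2)$, because the squared Hellinger distance is at most the relative entropy. By \eqref{gam} and Proposition~\ref{pfl} for the constant function, $\nu[\Gamma>K^2,\eta_z\in J]\lesssim K^{-2}$. Using \eqref{infibre} and \eqref{carry} we conclude that
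\[
\nu\big[(g-\mu[H(Y)])^2;\ \eta_z\in J\big]\le CK^{-2}+C_K\JJ_z.
\]
For independent $\eta,\eta'$ of law $\nu$, averaging over $z$ gives
\[
\mathbb E\Big[(g(\eta)-g(\eta'))^2\,\frac{|\{z:\eta_z,\eta_z'\in J\}|}n\Big]\le CK^{-2}+C_K\JJ(g).
\]
By \eqref{marg} and Chebyshev's inequality, the fraction is at least $1/C$ outside an event of probability $C/n\le CK^{-2}$. Thus $\var_\nu(g)\le CK^{-2}+C_K\JJ(g)$. Choose $K$ so that the first term is at most $\eps$.

\paragraph{Bounded volumes.}
Now $n<9K^2/\eps_1$, and constants may depend on $\eps$. By \eqref{marg} there is $\delta>0$ such that $E=\{\eta\in\Omega_N:\st(\eta_x)\ge\delta\ \forall x\}$ has $\nu[E^c]\le\eps$. The set $\{\st\ge\delta\}$ is an interval of length $O(m)$ on which $p\asymp1/m$. So $\nu\asymp m^{1-n}$ on $E$, and $W(\xi)\asymp m^{1-n}$ for every move within $E$.

Join $\eta,\eta'\in E$ by $O(m)$ one-particle moves, each from a site with $\eta_x>\eta'_x$ to a site with $\eta_x<\eta'_x$, in an order that depends only on $\eta'-\eta$. The path stays in $E$. A given move is used by $O(m^n)$ pairs, since a pair is determined by $\eta'-\eta$ and the position of the move in the path. By Cauchy--Schwarz,
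\[
\var_\nu(g)\le\eps+Cm^2\sum_{x,x'}\EE_{xx'}(g)\le\eps+C\JJ(g).
\]
Since $\JJ(g)\lesssim\Theta\,\EE(g,g)$, the proof is complete.\qed

\section{Product test functions: proof of Proposition~\ref{plb}}

Let $f=\prod_xu_x^{\eta_x}$, where $u=1$ on a set $B$ with $|B|\ge n/2$, and let $\nu_f=f\nu/\nu[f]$. Given $\eta_{B^c}$, the measure $\nu_f$ is canonical on $B$ with density at most $2\rho$. By \eqref{hs} and \eqref{fug}, for $y\in B$,
\begin{equation}\label{test}
\frac{\ent_\nu(f)}{\nu[f]}\le s_*\,\nu_f[c(\eta_y)]\,\DD(\sqrt u)\lesssim s_*\DD(\sqrt u).
\end{equation}
Choose $j,r,r'$ such that $\Theta\le2M\ell(\Delta)R(j)$, where $M=j|r-\rho|$ and $\Delta=|\alpha(r)-\alpha(r')|$. Let $v$ attain $R(j)$, and let $A\subset\{v=1\}$ have $j$ points. We distinguish two cases, according to a large constant $C_0$ fixed in the first.

\paragraph{The case $\Delta>C_0$.}
Then $r\ge2\rho$. With $\alpha_1=\alpha(r)$ we have
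\begin{equation}\label{opt}
\Theta\lesssim jr\,\ell(\alpha_1)R(j).
\end{equation}
If $jr<1$, replace $r$ by $1/j$. This preserves \eqref{opt}, because $\alpha(r)\asymp c(1)r$ on $(0,1]$. So we may assume $1\le jr\le N$.

Let $A_1=\{v>1/2\}$ and $j_1=|A_1|$. Then $R(j_1)\ge R(j)/4$. Define $r_1\ge2\rho$ by $\alpha(r_1)=\sqrt{\alpha_1}$. We claim that $8j_1r_1<jr$. Otherwise, the density $r_1\wedge N/j_1$ in the definition of $F(j_1)$ gives $F(j_1)\ge jr\,\ell(\sqrt{\alpha_1})/16$. For large $C_0$ this contradicts \eqref{opt}.

Take $\sqrt u=1+t(2v-1)_+$, and suppose that $\nu_f[\bar\eta_{A_1}]\le jr/4$. For $x\in A$, Markov's inequality shows that $\{\eta_x\le r,\ \bar\eta_{A_1}\le N/2\}$ has $\nu_f$-probability at least $1/4$. For $y\notin A_1$, detailed balance and \eqref{fug} then give
\[
r\wedge1\ge\nu_f[\eta_x\ge1]=u_x\,\nu_f\Big[\frac{c(\eta_y)}{c(\eta_x+1)}\Big]\gtrsim\frac{t^2}{c(\lceil r\rceil)},
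\]
that is, $t^2\lesssim\alpha_1$. So if $t^2$ is a suitable multiple of $\alpha_1$, the mean density $\bar r$ on $A_1$ exceeds $jr/4j_1\ge2r_1$. By \eqref{marg}, superadditivity of entropy and convexity of $I$,
\[
\frac{\ent_\nu(f)}{\nu[f]}\ge j_1I(\bar r)-C\ge\frac{j_1\bar r}2\log\sqrt{\alpha_1}-C\gtrsim jr\log\alpha_1
\]
if $C_0$ is large. Since $\DD(\sqrt u)\lesssim\alpha_1/R(j)$, inequalities \eqref{test} and \eqref{opt} give $s_*\gtrsim\Theta$.

\paragraph{The case $\Delta\le C_0$.}
We must show that $M/\Delta\lesssim s_*/R(j)$. Let $X=\sum_xv_x(\eta_x-\rho)$. For $t$ in a bounded interval, \eqref{test} with $u=e^{tv}$ and Herbst's argument give $\log\nu[e^{tX}]\lesssim s_*t^2/R(j)$. By exchangeability, $\nu[X|\bar\eta_A]=(1-\bar v)(\bar\eta_A-j\rho)$, where $\bar v\le1/2$ is the mean of $v$ on $A^c$. By Jensen's inequality,
\begin{equation}\label{herbst}
\log\nu\big[e^{t(\bar\eta_A-j\rho)}\big]\lesssim s_*t^2/R(j)\qquad\text{for bounded }t.
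\end{equation}

We have $\var_\nu(\eta_x)\gtrsim\sigma^2$. For $\rho\le1/2$ this follows from $\var_\nu(\eta_x)\ge\rho-\rho^2$, and for large $\sigma$ from \eqref{marg}. In the remaining case, $\nu[\eta_x=k+1,\eta_y=k-1]\gtrsim\nu[\eta_x=\eta_y=k]$ for $k\ge1$, so that
\[
1\lesssim\nu[\eta_x\ne\eta_y]+\nu[\eta_x=0]\le8\var_\nu(\eta_x).
\]
Since $\var_\nu(\bar\eta_A)=\frac{j(n-j)}{n-1}\var_\nu(\eta_x)$, letting $t\to0$ in \eqref{herbst} gives $j\sigma^2\lesssim s_*/R(j)$.

We are therefore done if $|r-\rho|\lesssim\sigma^2\Delta$. This holds if $\rho$ is below a small constant, since then $r\le1$ and $\alpha'\asymp1/\rho$ on $(0,1]$. Otherwise Lemma~\ref{one}(3) applies. If $\sigma\Delta$ is below a small constant, the exponential tails of $p$ give $\sigma(\cdot)\lesssim\sigma$ between $\rho$ and $r$, and again $|r-\rho|\lesssim\sigma^2\Delta$. We may thus assume $\sigma\Delta\gtrsim1$, and then also $M\ge8\vee j\sigma$. In particular $M\Delta\gtrsim1$.

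Let $k$ be an integer such that $k-j\rho$ has the sign of $r-\rho$ and modulus in $[M/4,M/2]$. There are at least $M/8$ such integers. The densities $r_k=k/j$ and $r'_k=(N-k)/(n-j)$ are at least $\rho/2$, and their fugacities have logarithms $O(\Delta)$. So $jI(r_k)+(n-j)I(r_k')\lesssim M\Delta$. The laws $p_t$ increase stochastically with $t$, and each puts mass $\delta$ at distance $\delta\sigma(t)$ on either side of its mean. By Chebyshev's inequality for $p$, this gives $\sigma(t)\lesssim\sigma+|t-\rho|$ for $t\ge\rho/2$. Tilting and Lemma~\ref{llt} now yield
\[
\nu[\bar\eta_A=k]\asymp\frac{\sigma\,e^{-jI(r_k)-(n-j)I(r'_k)}}{\sqrt j\,\sigma(r_k)\sigma(r'_k)}\gtrsim\frac{e^{-CM\Delta}}{M(1+M/\sigma)}\ge\frac{e^{-C'M\Delta}}M.
\]
For $t$ of the appropriate sign, the left side of \eqref{herbst} is thus at least $|t|M/4-C''M\Delta$. Taking $|t|=8C''\Delta$ gives $M/\Delta\lesssim s_*/R(j)$.\qed

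\section{Examples: proofs of Corollary~\ref{cor} and Proposition~\ref{nec}}\label{s:ex}

From now on $\alpha(\rho)$ is not normalized.

\begin{proof}[Proof of Corollary~\ref{cor}]
For $\gamma=0$ we have $\alpha(r)=r/(1+r)$, so $F(j)\asymp\sup j(1+r)(1+r')\asymp N\rho$. The function $R$ is nonincreasing, and $R(1)\le\max R_{\rm eff}\le4R(1)$. For the last bound, take the harmonic potential between two sites and truncate it at the level $1/2$ on the side that contains at least half of the sites.

Let $\gamma>0$ and $r\ge1$. The mode $k_*$ of $p_r$ is of order $r$, and $|\log c(k_*+i)-\log c(k_*)|\asymp|i|/r$ for $|i|\le k_*/2$. So $\max p_r\asymp r^{-1/2}$ and $\sigma^2(r)\asymp r$. With Lemma~\ref{one}, $\alpha'(r)\asymp(1+r)^{\gamma-1}$ for all $r$. The expression defining $F(j)$ is therefore of order $j\rho^{1-\gamma}$ for $r\le2\rho$, and of order $jr^{1-\gamma}\log(r/\rho)$ for $2\rho\le r\le N/j$. Hence $F(j)\asymp N^{1-\gamma}j^\gamma\log(n/j)$ if $\gamma\le1$, and $F(j)\asymp j\rho^{1-\gamma}$ if $\gamma>1$. Moreover $\max_jjR(j)\asymp1/\lambda_1$. One inequality follows by testing with the optimizer of $R(j)$, and the other from the proof of Lemma~\ref{mazya} with $F(j)=j$.

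In a box, $R(j)$ is of order $L$, $\log(n/j)$ and $j^{2/d-1}$ for $d=1$, $d=2$ and $d\ge3$ respectively. These estimates are classical. The lower bounds come from functions of the distance to a corner. For $d\ge2$, the upper bounds come from the Sobolev inequalities for functions that vanish on half of the box: $\|v\|_{2d/(d-2)}^2\le C\DD(v)$ for $d\ge3$, and $\|v\|_t^2\le Ct\,n^{2/t}\DD(v)$ for $d=2$, used with $t=2\log(en/j)$. Substitution gives the stated orders.
\end{proof}

\paragraph{Rates satisfying (LG) and (M).}
Such rates are comparable to $k$, so (D) holds. Put $c(i)=\min_{k\ge1}c(k)$ for $i\le0$, and for $k\ge1$ let $\bar c(k)$ be the geometric mean of $c(k-k_0),\dots,c(k+k_0)$; a similar averaging is used in \cite{CP}. By (M), $\bar c$ is nondecreasing. The second differences of $\log c(k)!$ are bounded, so symmetric averaging changes $\log c(k)!$ by a bounded amount. This is (WM). Since $\alpha(r)\asymp\sigma^2(r)\asymp r$ \cite[Proposition 2.3]{DP2}, we get $F(j)\asymp j\log(n/j)$ for every $N$. In a box, Theorem~\ref{main} thus gives $s\asymp L^2$, which contains the results of \cite{DP1,DP2}.

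\begin{proof}[Proof of Proposition~\ref{nec}]
Here constants may depend on $c$. The law $(k+1)p_r(k+1)/r$ has a nonincreasing density with respect to $p_r$, so its mean is at most $r$. This means $\sigma^2(r)\le r$, and hence $\alpha(r)/r$ is nondecreasing. By log-concavity, the mode of $p_r$ is within $O(1+\sqrt r)$ of $r$. So $c(\lfloor r/2\rfloor)\le\alpha(r)\le c(\lceil2r\rceil)$ for large $r$.

Let $\rho$ be a large integer. Then $|\alpha(r)/\alpha(\rho)-1|\ge|r-\rho|/\rho$ for all $r$, and $\alpha(r)/\alpha(\rho)\gtrsim(r/\rho)^{1+\eps}$ for $r\ge\rho$. It follows that $F(j)\lesssim j\rho/\alpha(\rho)$. On the complete graph with unit conductances, $R(j)\le2/(jn)$. The hypothesis therefore gives $s\lesssim\rho/(n\alpha(\rho))$. Testing \eqref{ls} with $f=\ind(\eta_x=0)$, we get
\[
\log\frac1{\nu[\eta_x=0]}\le s\,(n-1)\,\nu[c(\eta_y)\,|\,\eta_x=0].
\]
Let $n\to\infty$ with $\rho$ fixed. By the local central limit theorem, $\log Z(\alpha(\rho))\lesssim\rho$. On the other hand,
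\[
\log Z(\alpha(\rho))=\int_0^\rho r\,d\log\alpha(r)\ge\frac\rho2\log\frac{\alpha(\rho)}{\alpha(\rho/2)}.
\]
So $\alpha(\rho)\lesssim\alpha(\rho/2)$, and $c(2k)\le\alpha(4k)\lesssim\alpha(k/2)\le c(k)$ for large $k$. Since $c$ is nondecreasing, (D) follows.
\end{proof}

\end{document}
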